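# UNIVERSALITY OF ISO-BISPECTRAL SETS FOR STURM–LIOUVILLE-TYPE OPERATORS WITH SMALL DELAY

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two spectra generated by the expression $-y''(x)+q(x)y(x-a)$ and the conditions $y^{(\nu)}(0)=y^{(j)}(\pi)=0$, $j=0,1$, determine every potential $q$ exactly when $a\ge2\pi/5$. For smaller delays, Djurić and Buterin found lines of potentials with the same spectra and asked for a description of the sets of such potentials. We determine which geometry these iso-bispectral sets can have. For $a\in[\pi/3,2\pi/5)$, they are affine spaces, and all finite dimensions occur. For each $a<\pi/3$, the inverse problem is *universal*: within a ball of potentials, it reproduces any prescribed square system of polynomial equations. Hence every irreducible affine variety is an irreducible component of an iso-bispectral set, and every closed connected smooth manifold is a connected component of a real one. Up to homeomorphism, the germs of iso-bispectral sets are then exactly the germs of complex analytic sets.

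*Key words:* Sturm–Liouville operator with delay, inverse spectral problem, iso-bispectral set, universality theorem

*2020 Mathematics Subject Classification:* 34A55 34K29

## 1. Introduction

Borg's theorem [1] states that the potential in the equation $-y''+q(x)y=\lambda y$ is determined by two spectra whose boundary conditions agree at one end of the interval. What becomes of this theorem under a delay of the argument is a central question in the inverse spectral theory of functional-differential operators.

Fix $a\in(0,\pi)$ and $\nu\in\{0,1\}$. By a *potential* we mean a complex-valued function $q\in L_2(a,\pi)$, extended by zero. For $j=0,1$, let $\mathcal L_{\nu,j}(a,q)$ be the problem
$$-y''(x)+q(x)y(x-a)=\lambda y(x),\quad 0<x<\pi,\tag{1}$$
$$y^{(\nu)}(0)=y^{(j)}(\pi)=0.\tag{2}$$

**Inverse Problem 1.** Recover $q$ from the spectra of $\mathcal L_{\nu,0}(a,q)$ and $\mathcal L_{\nu,1}(a,q)$, counted with multiplicities.

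The set $\mathcal I(q)$ of all potentials having the same two spectra as $q$ is the *iso-bispectral set* of $q$. Freiling and Yurko [2] showed, for $\nu=0$, that $\mathcal I(0)=\{0\}$ for every delay. All iso-bispectral sets are single points when $a\ge\pi/2$ (see [3]) and when $a\in[2\pi/5,\pi/2)$ (see [4] for $\nu=0$ and [5] for $\nu=1$). For $a\in[\pi/3,2\pi/5)$, uniqueness holds if part of the potential is known [6]. Djurić and Buterin discovered that it fails in general, first for $a\in[\pi/3,2\pi/5)$ in [7, 8] and then for $a<\pi/3$ in [9]. Similar examples exist for Dirac operators [10].

In [7, Remark 1], they posed the problem of describing the classes of iso-bispectral potentials, with emphasis on small delays. The families in [7–9] are straight lines, obtained from an eigenfunction of a linear integral operator. Even for small $a$, the potentials in [9] vanish on $(3a,\pi)$, which makes the equation for the unknown part of $q$ linear. These examples therefore do not show what a nonlinear equation of the inverse problem can produce.

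We prove that it can produce every algebraic set. First, for any delay, $\mathcal I(q)$ is locally a finite-dimensional complex analytic set (Theorem 1). Together with the known uniqueness, our results then give three regimes for both values of $\nu$.

* For $a\ge2\pi/5$, iso-bispectral sets are points.
* For $\pi/3\le a<2\pi/5$, they are affine spaces, and every finite dimension occurs (Theorem 2).
* For $a<\pi/3$, any polynomial map $\mathbb C^d\to\mathbb C^d$ or $\mathbb R^d\to\mathbb R^d$ is a restriction of the map taking a potential to its spectral data, and no other solutions occur in a ball of prescribed radius (Theorem 3). Consequently, arbitrary affine varieties and closed manifolds occur as components of iso-bispectral sets (Theorem 4).

Theorem 3 is the main result, and Theorem 2 shows that its bound $\pi/3$ is sharp. It also limits what a theory of Inverse Problem 1 can achieve. Finitely many additional measurements cannot restore uniqueness. There is no common Hölder exponent of stability, even at isolated solutions. The conditions of solvability in a ball of real potentials can be as complicated as any compact semialgebraic set (Corollary 2).

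Results of this type go back to Mnëv [11]; see also Kapovich and Millson [12]. As in those works, we reduce a polynomial system to multiplications and linear relations. The idea of tuning a coefficient so that a linearized problem acquires a suitable kernel is familiar from the realization of vector fields in parabolic equations [13]. Our starting point is the formula for the quadratic term in [9]. The new ingredient is a potential that makes a finite-dimensional space of perturbations *exactly* solve a prescribed quadratic system.

In Section 2, we study the characteristic functions and reduce the inverse problem to an integral equation. Section 3 constructs the special potentials. Section 4 contains the main results.

## 2. The characteristic functions. The main equation

Put $\rho^2=\lambda$. Let $y(x,\rho)$ be the solution of (1) that equals $y_0(x,\rho)=e^{i\rho x}-(-1)^\nu e^{-i\rho x}$ on $[0,a]$. Then
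$$y^{(j)}(\pi,\rho)=2(i\rho)^{1-\nu}\Delta_j(\lambda),$$
where $\Delta_j$ is the characteristic function of $\mathcal L_{\nu,j}(a,q)$, whose zeros are the eigenvalues. Successive approximations give the finite sum
$$y=\sum_{k\ge0}y_k,\qquad y_k(x,\rho)=\int_a^x\frac{\sin\rho(x-t)}\rho\,q(t)\,y_{k-1}(t-a,\rho)\,dt,\quad k\ge1.\tag{3}$$
By induction, $y_k=0$ for $x\le ka$ when $k\ge1$, and
$$|y_k(x,\rho)|\le C\|q\|^k(1+|\rho|)^{-k}e^{|\operatorname{Im}\rho|(x-ka)},\tag{4}$$
where $\|\cdot\|$ is the $L_2$-norm. The same bound with an extra factor $1+|\rho|$ holds for $y_k'$. Thus $\Delta_j$ is entire of order $1/2$, and its leading asymptotics as $\lambda\to-\infty$ does not depend on $q$. By Hadamard's theorem, the spectrum determines $\Delta_j$.

**Lemma 1.** *Put $\omega=\int_a^\pi q\,dx$. Then*
$$e^{-i\rho(\pi-a)}\big(y'(\pi,\rho)+i\rho y(\pi,\rho)\big)-2i\rho e^{i\rho a}=\omega-(-1)^\nu\int_a^\pi w(x)e^{-2i\rho(x-a)}\,dx,\tag{5}$$
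*where $w=q+Q$, and $Q$ has the following properties.*

*(i) The map $q\mapsto Q$ is a continuous polynomial map of $L_2(a,\pi)$ that takes bounded sets to relatively compact ones.*

*(ii) If $q=0$ on $(b,\pi)$, then $Q=0$ outside $[3a/2,b-a/2]$.*

*(iii) If $q$ vanishes outside a segment of length $2a$, then for $x>3a/2$*
$$Q(x)=\int_a^{x-\frac a2}q(t)\,dt\int_{x+\frac a2}^\infty q(\tau)\,d\tau-(-1)^\nu\int_a^\infty q(t)\,dt\int_{x+t-\frac a2}^\infty q(\tau)\,d\tau.\tag{6}$$

*Proof.* By (1), we have $(e^{-i\rho x}(y'+i\rho y))'=e^{-i\rho x}q(x)y(x-a,\rho)$. Hence the left side of (5) equals $\sum_{k\ge0}F_k$, where
$$F_k(\rho)=\int_a^\pi e^{-i\rho(t-a)}q(t)y_k(t-a,\rho)\,dt.$$
The term $F_0$ is the right side of (5) with $q$ in place of $w$.

Let $k\ge1$ and $q=0$ on $(b,\pi)$. If $b\le2a$, then $F_k=0$. Otherwise, (4) gives
$$|F_k(\rho)|\le\frac{C\|q\|^{k+1}}{1+|\rho|}\times\begin{cases}e^{(2b-3a)\operatorname{Im}\rho},&\operatorname{Im}\rho\ge0,\\ e^{a\operatorname{Im}\rho},&\operatorname{Im}\rho\le0.\end{cases}$$
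The Paley–Wiener theorem now yields (5) and (ii). Since $F_k$ is a homogeneous polynomial in $q$, the same estimate for real $\rho$ and the Kolmogorov–Riesz criterion yield (i).

The term $F_k$ involves only products $q(t_0)\cdots q(t_k)$ with $t_{i+1}-t_i>a$. So in (iii) we have $F_k=0$ for $k\ge2$, while
$$F_1=\iint_{\tau-t>a}q(t)q(\tau)\frac{\sin\rho(\tau-t-a)}\rho\Big(e^{-i\rho(\tau-t)}-(-1)^\nu e^{-i\rho(\tau+t-2a)}\Big)\,dt\,d\tau.$$
Including the sine factor, the two terms are the integrals of $e^{-2i\rho(x-a)}$ over $(3a/2,\tau-t+a/2)$ and over $(t+a/2,\tau-a/2)$, respectively. Changing the order of integration gives (6), in agreement with [9, Lemma 2]. $\square$

We call $(\omega,w)$ the *spectral data* of $q$. The support argument in the next proof is that of [2].

**Corollary 1.** *Two potentials have the same two spectra if and only if they have the same spectral data. If $w=0$ on $(b,\pi)$ for some $b\in[a,\pi]$, then $q=w$ outside $[3a/2,b-a/2]$.*

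*Proof.* The left side of (5) determines $\Delta_1(\rho^2)+i\rho\Delta_0(\rho^2)$, hence both $\Delta_0$ and $\Delta_1$, and conversely. The right side determines $\omega$ by the Riemann–Lebesgue lemma, and then $w$.

Let $b'\in[b,\pi]$ be the least number such that $q=0$ on $(b',\pi)$. By Lemma 1(ii), $q=w=0$ on $(\max\{b,b'-a/2\},\pi)$. Hence $b'=b$, and Lemma 1(ii) gives the last assertion. $\square$

Until the end of Section 3, assume $a<2\pi/5$. Fix $n\in\mathbb N$ and put
$$l=\frac12\Big(\pi-\frac{5a}2\Big)\ \text{ if }a\ge\frac\pi3,\qquad l=\frac a2\ \text{ if }a<\frac\pi3.$$
Choose $0<\varepsilon<l/(100n)$ so that $b:=5a/2+l+\varepsilon\le\pi$. Note that $l+\varepsilon<a/2$ if $a\ge\pi/3$. Denote
$$J=[0,l+\varepsilon],\qquad J_0=[0,2\varepsilon],\qquad J_1=[l-\varepsilon,l+\varepsilon].$$
Take $\sigma,K\in W_2^1(\mathbb R)$ with $\operatorname{supp}\sigma\subset[l/5,4l/5]$ and $\operatorname{supp}K\subset[l/5,l+\varepsilon]$. The potential
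$$q_*(x)=\sigma'(x-a)+K'(x-5a/2)\tag{7}$$
has spectral data of the form $(0,w_*)$.

Integrals without limits are taken over $\mathbb R$, and functions $\varphi$ on $J$ are set equal to zero on $(-\infty,0)$. Put $Tg(t)=\int_t^\infty g(\tau)\,d\tau$. For $s\in J$, define
$$\begin{aligned}
C_\sigma g(s)&=\int_s^\infty\sigma(t)\,Tg(t)\,dt-(-1)^\nu\int\sigma(t)\,Tg(t+s)\,dt,\\
H_K\varphi(s)&=(-1)^\nu\int K(t+s)\varphi(t)\,dt-\int K(t)\varphi(t)\,dt,\\
N(\varphi)(s)&=\int_{s-\frac a2}^\infty\varphi(t)k(t)\,dt-(-1)^\nu\int\varphi(t)k(t+s)\,dt,
\end{aligned}\tag{8}$$
where $k(t)=T[K\varphi](t+a/2)$. We have $k(t)=0$ for $t\ge\varepsilon$, and $N=0$ if $a\ge\pi/3$. The supports also show that
$$C_\sigma g=0\ \text{ on }J_1\quad\text{whenever }\operatorname{supp}g\subset J.\tag{9}$$

**Lemma 2.** *Let $R\in C_0^\infty(0,\varepsilon)$. A potential $q$ has the spectral data $\omega=0$, $w(x)=w_*(x)+R'(x-3a/2)$ if and only if*
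$$q(x)=q_*(x)+\varphi'(x-3a/2),$$
*where $\varphi\in W_2^1(J)$ satisfies $\varphi(0)=0$, solves the main equation*
$$\varphi=R+C_\sigma[K\varphi]+H_K\varphi+N(\varphi)\quad\text{on }J,\tag{10}$$
*and is continued to the right by*
$$\varphi(s)=-T[K\varphi](s-a/2),\quad s\ge l+\varepsilon.\tag{11}$$

*Proof.* By Corollary 1, a potential with these data differs from $q_*$ only on $[3a/2,b-a/2]$, and the difference has zero mean. So it suffices to consider $q(x)=q_*(x)+\varphi'(x-3a/2)$ with $\varphi\in W_2^1(\mathbb R)$ supported in $[0,l+\varepsilon+a/2]$.

Such a potential vanishes outside $[a+l/5,b]$, a segment of length less than $2a$. Thus (6) applies. Put $S(x)=\int_a^xq\,dt$, a compactly supported function. Integration by parts shows that $w$ is, for $x>3a/2$, the derivative of
$$W(x)=S(x)+\int_{x-\frac a2}^\infty S(t)S(t+a)\,dt-(-1)^\nu\int S(t)S\Big(t+x-\frac a2\Big)\,dt,$$
and $W(x)=0$ for large $x$. Let $W_*$ correspond to $q_*$. Since $w=w_*$ on $(a,3a/2)$, the required equality of the data means that $(W-W_*)(3a/2+s)=R(s)$ for $s\ge0$.

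Substitute $S(x)=\sigma(x-a)+\varphi(x-3a/2)+K(x-5a/2)$ and discard the products with disjoint supports. The condition becomes
$$\begin{aligned}
R(s)=\varphi(s)&+\int_s^\infty\sigma(t)\varphi\Big(t+\frac a2\Big)dt-(-1)^\nu\int\sigma(t)\varphi\Big(t+s+\frac a2\Big)dt\\
&+\int_{s-\frac a2}^\infty K(t)\varphi(t)\,dt-(-1)^\nu\int K(t+s)\varphi(t)\,dt\\
&+\int_{s-\frac a2}^\infty\varphi(t)\varphi(t+a)\,dt-(-1)^\nu\int\varphi(t)\varphi(t+s+a)\,dt.
\end{aligned}$$
For $s\ge l+\varepsilon$, only the third of the six integrals can be nonzero, and we obtain (11). For $s\in J$, all shifted arguments of $\varphi$ that contribute exceed $l+\varepsilon$. Substituting (11) for these values and using $s-a/2<l/5$, we obtain (10).

Conversely, (10) gives $\varphi(l+\varepsilon)=-\int K\varphi\,dt$, which agrees with (11). Hence the continued function belongs to $W_2^1(\mathbb R)$ and has the required support. $\square$

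## 3. Construction of the special potentials

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. In this section, all functions are $\mathbb F$-valued. Fix $2n$ linearly independent real functions
$$u_1,\dots,u_n,\ v_1,\dots,v_n\in C_0^\infty(0,\varepsilon),$$
and let $E$ and $Y$ be the spans of the $u_i$ and of the $v_i$, respectively.

We build $\sigma$ and $K$ from four blocks. The block $\kappa$ carries the values of $\varphi$ from $J_0$ to $J_1$. The blocks $\sigma_1$ and $K_1$ convert them into $2n$ numbers. The block $\sigma_2$ returns these numbers to $J_0$ as coefficients of functions that we are free to choose.

Put $\kappa(s)=\max\{\varepsilon-|s-l|,0\}$ and
$$Mu(s)=(-1)^\nu\int_0^{2\varepsilon}\kappa(t+s)u(t)\,dt,\qquad s\in J_1.$$
In particular,
$$Mu(l+t)=(-1)^\nu\int_0^{\varepsilon-t}(\varepsilon-t-x)u(x)\,dx,\qquad0\le t\le\varepsilon,\tag{12}$$
so $M$ is injective on $E\oplus Y$. The real exponentials are complete in $L_2(J_1)$. Hence there are real $\xi_1,\dots,\xi_{2n}$ such that the functionals
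$$\mu_j(u)=\int_{J_1}e^{\xi_js}\kappa(s)Mu(s)\,ds,\qquad j=\overline{1,2n},$$
form a basis of the dual space of $E\oplus Y$.

Choose $2n$ disjoint segments $D_j=[t_j-6\varepsilon,t_j+3\varepsilon]$ in $(l/5,2l/5)$. Take a real $\Sigma\in C_0^\infty(3l/5,4l/5)$ such that
$$\Sigma(t)=-(-1)^\nu e^{\xi_jt}\quad\text{for }l-t\in D_j,\quad j=\overline{1,2n}.$$

The remaining blocks depend on parameters $\beta=(\beta_j)\in\mathbb F^{2n}$ and $G=(G_j)$, where each $G_j\in W_2^4(\mathbb R)$ is supported in $[-\varepsilon,3\varepsilon]$. Let $\kappa_j$ be the continuous function that vanishes outside $[t_j-5\varepsilon,t_j]$, equals $t_j-s$ on $[t_j-3\varepsilon,t_j]$, and is linear on each half of $[t_j-5\varepsilon,t_j-3\varepsilon]$. Its value at $t_j-4\varepsilon$ is fixed by the condition $\int\kappa_j\,ds=\beta_j$. Put
$$\sigma_1=\Sigma',\qquad K_1(s)=\sum_je^{\xi_js}\kappa_j(s),\qquad\sigma_2(t)=\sum_jG_j'''(t_j-t).$$
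Finally, for a small $\theta>0$, put
$$\sigma=\theta^{-5}\sigma_1+\theta^{-3}\sigma_2,\qquad K=\theta^2\kappa+\theta^4K_1.\tag{13}$$

**Lemma 3.** *We have $C_{\sigma_1}[K_1\varphi]=0$ for every $\varphi\in C(J)$. For $h\in C(J_1)$, the function $C_{\sigma_1}[\kappa h]$ is smooth and vanishes on $J_0\cup J_1$. For $u\in C(J_0)$,*
$$K_1\,C_{\sigma_1}[\kappa Mu]=\sum_j\mu_j(u)\kappa_j,\tag{14}$$
*and on $J_0$*
$$C_{\sigma_2}\Big[\sum_j\mu_j(u)\kappa_j\Big]=\Lambda_Gu:=\sum_j\mu_j(u)\big((-1)^\nu G_j-G_j(0)\big).\tag{15}$$

*Proof.* The first assertion holds because $T[K_1\varphi]=0$ on $[2l/5,\infty)$.

For $g=\kappa h$, the function $Tg$ is constant on $\operatorname{supp}\Sigma$, and integration by parts gives
$$C_{\sigma_1}g(s)=-\Sigma(s)\int g(t)\,dt-(-1)^\nu\int\Sigma(t-s)g(t)\,dt.$$
This function is smooth and vanishes on $J_0\cup J_1$. If $s\in\operatorname{supp}\kappa_j$ and $t\in J_1$, then $\Sigma(s)=0$ and $l-(t-s)\in D_j$. Hence $C_{\sigma_1}g(s)=e^{-\xi_js}\int e^{\xi_jt}g(t)\,dt$, which proves (14).

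Let $s\in J_0$, and let $t$ lie in the support of the $i$-th term of $\sigma_2$. Then $t+s\in[t_i-3\varepsilon,t_i+3\varepsilon]$. On this segment, $T\kappa_j$ is constant if $j\ne i$, and $T\kappa_i(x)=\frac12\max\{t_i-x,0\}^2$. Since $\int G_i'''\,dt=0$, we get
$$\int\sigma_2(t)\,T\kappa_j(t+s)\,dt=\frac12\int_s^\infty G_j'''(\tau)(\tau-s)^2\,d\tau=-G_j(s).$$
The first integral in $C_{\sigma_2}\kappa_j(s)$ is the value of this expression at $s=0$. This proves (15). $\square$

For $\varphi\in C(J)$, write $u=\varphi|_{J_0}$ and $h=\theta^{-2}\varphi|_{J_1}$. Then $K\varphi=\theta^4(K_1\varphi+\kappa h)$, and (8) gives
$$N(\varphi)=\theta^4B(u,h).$$
Here $B:C(J_0)\times C(J_1)\to C(J)$ is a bounded bilinear map independent of $\theta$, $G$ and $\beta$. By Lemma 3, equation (10) takes the form
$$\varphi=R+\theta^{-1}C_{\sigma_1}[\kappa h]+\theta\,C_{\sigma_2}[K_1\varphi+\kappa h]+H_K\varphi+\theta^4B(u,h).\tag{16}$$
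We also note that
$$H_K\varphi=\theta^2Mu-\int K\varphi\,dt\quad\text{on }J_1.\tag{17}$$

Since the $\mu_j$ form a dual basis, there are real functions $G_j^0\in E\oplus Y$ such that the operator $\Lambda:=\Lambda_{G^0}$ satisfies
$$\Lambda u_i=u_i,\qquad\Lambda v_i=v_i+u_i,\qquad i=\overline{1,n}.\tag{18}$$
The range of $\Lambda$ lies in $E\oplus Y$. The next lemma corrects $G^0$ so that the linearized equation has solutions with exactly prescribed values on $J_0$ and $J_1$.

**Lemma 4.** *Fix $R_1,\dots,R_n\in Y$. For all small $\theta>0$, there exist parameters $G=G^0+O(\theta)$, $\beta=O(\theta)$ and functions $\varphi_1,\dots,\varphi_n$ with $\|\varphi_i\|_{W_2^2(J)}=O(\theta^{-1})$ such that*
$$\varphi_i=\theta^6R_i+C_\sigma[K\varphi_i]+H_K\varphi_i\quad\text{on }J,\tag{19}$$
$$\varphi_i=u_i\ \text{ on }J_0,\qquad\varphi_i=\theta^2Mu_i\ \text{ on }J_1.\tag{20}$$

*Proof.* Let $X$ be the Hilbert space of functions in $W_2^2(J)$ whose restrictions to $J_0$ belong to $W_2^4(J_0)$. Let $A$ be $\kappa$ or $K_1$. Then $A''$ is a finite measure supported in $[l/5,l+\varepsilon]$. We first check that $\chi\mapsto C_{\sigma_2}[A\chi]$ and $\chi\mapsto H_A\chi$ act boundedly from $W_2^2(J)$ to $X$.

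Put $g=A\chi$, so that $g''$ is a finite measure. The first term of $C_{\sigma_2}g$ belongs to $W_2^2(J)$ and is constant on $J_0$. The fourth derivative of the second term equals, up to sign, $\int\sigma_2'(t-s)\,g''(dt)$, which belongs to $L_2$. Further,
$$(H_A\chi)''(s)=(-1)^\nu\int\chi(t-s)\,A''(dt).$$
This function belongs to $L_2(J)$. It also belongs to $W_2^2(J_0)$, because $t-s\in J$ whenever $s\in J_0$ and $t\in\operatorname{supp}A$. The resulting bounds are linear in $\|\sigma_2\|_{W_2^1}$ and in the total variation of $A''$. So these operators depend polynomially and continuously on $(G,\beta)$.

Put $f_i=C_{\sigma_1}[\kappa Mu_i]$. We seek $\varphi_i=\theta^{-1}f_i+\chi_i$, where $\chi_i\in X$ solves
$$\chi_i=\theta^6R_i+C_{\sigma_2}\big[K_1f_i+\theta K_1\chi_i+\theta\kappa Mu_i\big]+\theta\big(H_\kappa+\theta^2H_{K_1}\big)(f_i+\theta\chi_i).\tag{21}$$
The operator acting on $\chi_i$ on the right has norm $O(\theta)$. Hence (21) has a unique solution, which depends smoothly on $(\theta,G,\beta)$ near $(0,G^0,0)$.

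Let $Z=W_2^4(J_0)$ if $\nu=1$, and $Z=\{g\in W_2^4(J_0):g(0)=0\}$ if $\nu=0$. For $\nu=0$, formulae (8) show that the right side of (21) vanishes at $s=0$. Thus $\chi_i|_{J_0}\in Z$ in both cases. Consider the system
$$\chi_i|_{J_0}-u_i=0,\qquad\gamma_i:=\int K_1(f_i+\theta\chi_i)\,dt+\theta\int\kappa\,Mu_i\,dt=0,\qquad i=\overline{1,n},\tag{22}$$
whose left sides define a smooth map into $(Z\times\mathbb F)^n$. At $\theta=0$, by (14) and (15), these left sides are
$$\sum_j\mu_j(u_i)\big((-1)^\nu G_j-G_j(0)\big)-u_i,\qquad\sum_j\mu_j(u_i)\beta_j.$$
They vanish at $(G^0,0)$ by (18).

The matrix $(\mu_j(u_i))$ has rank $n$. Also, $G_j\mapsto((-1)^\nu G_j-G_j(0))|_{J_0}$ maps onto $Z$, since every function in $W_2^4(J_0)$ has an admissible extension. Hence the derivative with respect to $(G,\beta)$ is surjective. The implicit function theorem, applied on the orthogonal complement of its kernel, gives a solution of (22) with $G=G^0+O(\theta)$ and $\beta=O(\theta)$.

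As $f_i=0$ on $J_0$, the first relation in (20) holds. Put $c_i=\int K\varphi_i\,dt$. The last term of (21) is $H_K\varphi_i$, so (9) and (17) give $\varphi_i=\theta^2Mu_i-c_i$ on $J_1$. Substituting this into the definition of $c_i$ and using $\int\kappa\,dt=\varepsilon^2$, we find
$$c_i=\theta^3\gamma_i-\theta^2\varepsilon^2c_i.$$
Thus $c_i=0$, which proves the second relation in (20). Adding $\theta^{-1}f_i$ to both sides of (21) now gives (19). $\square$

From now on, $G$ and $\beta$ are those of Lemma 4. By (19) and (20), for any $\zeta\in\mathbb F^n$, the function $\varphi=\theta^2\sum\zeta_i\varphi_i$ vanishes at zero and solves (10) with
$$R=\theta^8\Big(\sum_i\zeta_iR_i-B(u_\zeta,Mu_\zeta)\Big),\qquad u_\zeta=\sum_i\zeta_iu_i.\tag{23}$$

**Lemma 5.** *Assume that $B(u,Mu)\in Y$ for all $u\in E$, and fix $r_0>0$. For all small $\theta>0$, every solution $\varphi$ of (10) with $\max_J|\varphi|\le r_0$ and with any $R\in Y$ is a linear combination of $\varphi_1,\dots,\varphi_n$.*

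*Proof.* All estimates below are in the maximum norm $|\cdot|_\infty$, with constants independent of $\theta$, $\varphi$ and $R$. Restricting (16) to $J_1$ and using (17), we get
$$h=Mu-\theta^2\int(K_1\varphi+\kappa h)\,dt+\theta^2B(u,h)\quad\text{on }J_1.\tag{24}$$
Since $|u|_\infty\le r_0$ and $\theta^2|h|_\infty\le r_0$, this gives $h=O(1)$.

Fix a bounded projection $\Pi$ of $C(J_0)$ onto $E$. Let $\tilde\varphi$ be the combination of the $\varphi_i$ whose restriction to $J_0$ is $\tilde u=\Pi u$. Then $\tilde u$ and $\tilde h=M\tilde u$ are $O(1)$. By (23) and the assumption, $\tilde\varphi$ solves (10) with some $\tilde R\in Y$.

Denote the differences by $\hat\varphi=\varphi-\tilde\varphi$, and similarly $\hat u$, $\hat h$, $\hat R$. Put
$$\delta=|\hat u|_\infty+|\hat h|_\infty+\theta|\hat\varphi|_\infty+|\hat R|_\infty.$$
Then $B(u,h)-B(\tilde u,\tilde h)=O(\delta)$ and $H_K\hat\varphi=O(\theta\delta)$. Subtracting the two versions of (24), and then the two versions of (16) multiplied by $\theta$, we obtain
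$$\hat h=M\hat u+O(\theta\delta),\qquad\theta\hat\varphi=C_{\sigma_1}[\kappa M\hat u]+O(\theta\delta).\tag{25}$$
On $J_0$, the term of (16) with $\theta^{-1}$ vanishes. Therefore (25), Lemma 3 and $G=G^0+O(\theta)$ give
$$\hat u=\hat R+C_{\sigma_2}[K_1\theta\hat\varphi]+O(\theta\delta)=\hat R+\Lambda\hat u+O(\theta\delta).\tag{26}$$

Consider the operator $(g,v)\mapsto g-\Lambda g-v$ on $\ker\Pi\times Y$, which does not depend on $\theta$. It is injective. Indeed, if $g-\Lambda g=v$, then $g\in E\oplus Y$, say $g=\sum\alpha_iu_i+\sum\alpha_i'v_i$. By (18), $v=-\sum\alpha_i'u_i\in E\cap Y$, so $v=0$ and $g\in E\cap\ker\Pi=\{0\}$.

This operator is also a finite-rank perturbation of $(g,v)\mapsto g$, so its range is closed. Hence it is bounded below. Since $\Pi\hat u=0$, relation (26) yields $|\hat u|_\infty+|\hat R|_\infty=O(\theta\delta)$. Together with (25), this gives $\delta=O(\theta\delta)$. Thus $\delta=0$ for small $\theta$. $\square$

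It remains to choose $E$ and $Y$ so that the nonlinear term performs multiplications.

**Lemma 6.** *Let $a<\pi/3$ and $n=m+m(m+1)/2$, where $m\in\mathbb N$. One can choose the functions $u_i$ and a basis of $Y$, labelled $v_1,\dots,v_m$ and $v_{ij}$ with $1\le i\le j\le m$, so that*
$$B(u_\zeta,Mu_\zeta)=-\sum_{i\le j\le m}\zeta_i\zeta_jv_{ij},\qquad\zeta\in\mathbb F^n.\tag{27}$$

*Proof.* Take points $x_1,\dots,x_m\in(\varepsilon/3,\varepsilon/2)$ whose sums $x_i+x_j$, $i\le j$, are all different. Take also distinct points $x_{m+1},\dots,x_n\in(2\varepsilon/3,\varepsilon)$. Then $x_i+x_j<\varepsilon$ if $i,j\le m$, and $x_i+x_j>\varepsilon$ otherwise.

Let $p_i\ge0$ be nonzero smooth functions supported in sufficiently small neighbourhoods of the $x_i$. With $*$ denoting convolution, put
$$u_i(x)=\Big(\frac{p_i'(x)}x\Big)'',\qquad i=\overline{1,n},$$
$$v_{ii}(s)=(u_i*p_i)(\varepsilon-s),\qquad v_{ij}(s)=(u_i*p_j+u_j*p_i)(\varepsilon-s),\quad i<j\le m.$$
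The function $v_{ij}$ is supported near $\varepsilon-x_i-x_j\in(0,\varepsilon/3)$. It is nonzero, because $u_i*p_j$ is the second derivative of a compactly supported function whose integral is $\int p_i(x)x^{-2}dx\int p_j\,dx>0$. Let $v_1,\dots,v_m$ be nonzero real smooth functions with disjoint supports in $(\varepsilon/2,2\varepsilon/3)$. All $2n$ functions have disjoint supports, so they are linearly independent.

Put $p=\sum\zeta_ip_i$. For $0\le t\le\varepsilon$, formula (12) gives $(\kappa Mu_\zeta)(l+t)=(-1)^\nu p'(\varepsilon-t)$. Since $l=a/2$, it follows that
$$T[\kappa Mu_\zeta](t+a/2)=(-1)^\nu p(\varepsilon-t),\qquad t\ge0.$$
We have $u_\zeta(t)p(\varepsilon-t)\equiv0$, so the first integral in the formula for $N$ vanishes. The second gives
$$B(u_\zeta,Mu_\zeta)(s)=-(u_\zeta*p)(\varepsilon-s).$$
For $s\ge0$, only the pairs with $x_i+x_j<\varepsilon$ contribute. This is (27). $\square$

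## 4. The main results

All statements of this section hold for both $\nu=0$ and $\nu=1$. We begin with a restriction valid for every delay.

**Theorem 1.** *Let $a\in(0,\pi)$. Near each of its points, $\mathcal I(q)$ is the zero set of finitely many holomorphic functions on a finite-dimensional complex submanifold of $L_2(a,\pi)$.*

*Proof.* We use the Lyapunov–Schmidt reduction. By Lemma 1(i) and the formula
$$Q'(q)v=\int_0^1e^{-2\pi it}\,Q(q+e^{2\pi it}v)\,dt,$$
the derivative $Q'(q)$ is compact. So $I+Q'(q)$ is a Fredholm operator. Project the equation $\tilde q+Q(\tilde q)=w$ onto its range. By the implicit function theorem, the solutions near $q$ form a finite-dimensional complex submanifold. The rest of the equation and the condition on $\omega$ are finitely many holomorphic equations on it. The same argument applies at every point of $\mathcal I(q)$. $\square$

Thus $\mathcal I(q)$ is a reduced complex space, and its irreducible components are well defined.

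**Theorem 2.** *Let $a\in[\pi/3,2\pi/5)$. Every iso-bispectral set is a finite-dimensional affine subspace of $L_2(a,\pi)$. For each $n\ge0$, there is a real potential whose iso-bispectral set has dimension $n$ and is spanned by real potentials.*

*Proof.* The first assertion rests on the linearity already exploited in [6, 7]. Since $\pi-a\le2a$, formula (6) holds for all potentials. The difference $v$ of two iso-bispectral potentials is supported in $[3a/2,\pi-a/2]$, a segment of length at most $a$. By (6), every such $v$ satisfies $Q(v)=0$. Hence $\mathcal I(q)-q$ consists of the functions with this support for which $\int v\,dx=0$ and $v+Q'(q)v=0$. This is a finite-dimensional linear space.

For $n=0$, take $q=0$ and use Corollary 1. For $n\ge1$, apply Section 3 with any admissible $u_i,v_i$ and with $R_i=0$. Here $B=0$, and all the objects can be chosen real. By Lemma 2, the $n$-dimensional family $q_*+\sum\zeta_i\varphi_i'(\cdot-3a/2)$ lies in $\mathcal I(q_*)$. By Lemma 5, applied to real and imaginary parts, it exhausts $\mathcal I(q_*)$ near $q_*$. Both sets are affine, so they coincide. $\square$

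Below $\pi/3$, the situation is entirely different.

**Theorem 3.** *Let $a\in(0,\pi/3)$ and $\mathbb F\in\{\mathbb R,\mathbb C\}$. Let $P:\mathbb F^d\to\mathbb F^d$ be any polynomial map, and let $r>0$. Then there exist $\mathbb F$-valued potentials $q_z$, $z\in\mathbb F^d$, and functions $w^c$, $c\in\mathbb F^d$, with the following properties.*

*(i) The map $z\mapsto q_z$ is polynomial and has a continuous affine left inverse. The map $c\mapsto w^c$ is affine and injective.*

*(ii) For every $z\in\mathbb F^d$, the spectral data of $q_z$ are $(0,w^{P(z)})$. In particular, $q_z$ and $q_{\tilde z}$ are iso-bispectral if and only if $P(z)=P(\tilde z)$.*

*(iii) The ball $U=\{q:\|q-q_0\|<r\}$ contains all $q_z$ with $|z|\le r$. For every $c\in\mathbb F^d$, each $\mathbb F$-valued potential in $U$ with the spectral data $(0,w^c)$ is one of the $q_z$ with $P(z)=c$.*

*Proof.* List all monomials in $z$ of degrees from $1$ to $\max\{1,\deg P\}$ as $e_1(z),\dots,e_m(z)$, with $e_k(z)=z_k$ for $k\le d$. Put $n=m+m(m+1)/2$. Denote the coordinates of $\zeta\in\mathbb F^n$ by $\zeta_1,\dots,\zeta_m$ and $\zeta_{ij}$, $i\le j\le m$. Define $\zeta(z)$ by
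$$\zeta_k(z)=e_k(z),\qquad\zeta_{ij}(z)=e_i(z)e_j(z).$$

We introduce $m$ linear forms on $\mathbb F^n$. For $k\le d$, choose $L_k$ so that $L_k(\zeta(z))=P_k(z)-P_k(0)$. For $k>d$, fix a factorization $e_k=e_ie_j$ with $i\le j$, and put $L_k(\zeta)=\zeta_k-\zeta_{ij}$. By induction on the degree, the system
$$\begin{aligned}
&\zeta_{ij}=\zeta_i\zeta_j&&(i\le j\le m),\\
&L_k(\zeta)=0&&(k>d),\\
&L_k(\zeta)=c_k-P_k(0)&&(k\le d)
\end{aligned}\tag{28}$$
holds if and only if $\zeta=\zeta(z)$ for some $z$ with $P(z)=c$.

Fix $\varepsilon$ for this $n$, and take $E$ and $Y$ from Lemma 6. Define $R_1,\dots,R_n\in Y$ by requiring that the linear combination of the $R_i$ with coefficient vector $\zeta$ equal
$$-\sum_{i\le j\le m}\zeta_{ij}v_{ij}+\sum_{k=1}^mL_k(\zeta)v_k.$$
Apply Lemma 4 and continue the $\varphi_i$ by (11). Let $\varphi_\zeta$ be $\theta^2$ times their linear combination with coefficient vector $\zeta$. By (23) and (27), $\varphi_\zeta$ solves (10) with
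$$R=\theta^8\Big(\sum_{i\le j\le m}(\zeta_i\zeta_j-\zeta_{ij})v_{ij}+\sum_{k=1}^mL_k(\zeta)v_k\Big).\tag{29}$$

Put
$$q_z(x)=q_*(x)+\varphi_{\zeta(z)}'\Big(x-\frac{3a}2\Big),\qquad w^c(x)=w_*(x)+\theta^8\sum_{k=1}^d\big(c_k-P_k(0)\big)v_k'\Big(x-\frac{3a}2\Big).$$
Then $q_0=q_*$, and (ii) follows from (29) and Lemma 2. By (20), the number $\theta^2z_k$ is the coefficient of $u_k$ in the function
$$s\mapsto\int_{3a/2}^{3a/2+s}(q_z-q_*)\,dx,\qquad s\in J_0.$$
This proves (i).

By Lemma 4 and (11), $\|q_z-q_0\|=O(\theta)$ uniformly for $|z|\le r$. Choose $\theta$ so small that these norms are less than $r$ and that Lemma 5 applies with $r_0=\sqrt\pi\,r$. Its hypothesis on $B$ holds by (27).

Let $q\in U$ be $\mathbb F$-valued with the data $(0,w^c)$. By Lemma 2, it corresponds to a solution $\varphi$ of (10) with $\max_J|\varphi|\le r_0$ and
$$R=\theta^8\sum_{k\le d}(c_k-P_k(0))v_k.$$
Lemma 5 gives $\varphi=\varphi_\zeta$ for some $\zeta$. Comparing this $R$ with (29), we obtain (28). Hence $q=q_z$ with $P(z)=c$. $\square$

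By (i), the map $z\mapsto q_z$ takes every algebraic set isomorphically onto a closed subset of a finite-dimensional affine space of potentials. To draw geometric conclusions, we use three classical facts.

* Every nonempty algebraic subset of $\mathbb C^d$ is the common zero set of $d$ polynomials (Eisenbud and Evans [14]).
* Every germ of a complex analytic set is homeomorphic to a germ of a complex algebraic set (Mostowski [15]).
* Every closed smooth manifold is diffeomorphic to a nonsingular real algebraic set (the Nash–Tognoli theorem, see [16, Chapter 14]).

**Theorem 4.** *Fix any $a\in(0,\pi/3)$.*

*(a) Every irreducible complex affine variety is isomorphic to an irreducible component of an iso-bispectral set.*

*(b) Every germ of a complex algebraic set is biholomorphic to a germ of an iso-bispectral set. Up to homeomorphism, the germs of iso-bispectral sets are exactly the germs of complex analytic sets.*

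*(c) Every nonempty compact real algebraic set is isomorphic to an open and closed subset of the set of real potentials with some two given spectra. In particular, every closed connected smooth manifold is diffeomorphic to a connected component of such a set.*

*Proof.* Let $V\subset\mathbb C^d$ be algebraic, with $0\in V$ after a translation. By [14], $V=P^{-1}(0)$ for a polynomial map $P:\mathbb C^d\to\mathbb C^d$. By Theorem 3, $\tilde V=\{q_z:z\in V\}$ is a closed analytic subset of $\mathcal I(q_0)$, and
$$\tilde V\cap U=\mathcal I(q_0)\cap U.$$
This proves the first part of (b). The second part follows from [15] and Theorem 1.

If $V$ is irreducible, then $\tilde V$ lies in an irreducible component of $\mathcal I(q_0)$ and contains a nonempty open subset of it. By the identity theorem, $\tilde V$ is that component. This proves (a).

A compact real algebraic set $V\subset\mathbb R^d$ is the zero set of one polynomial $f$, a sum of squares. Apply Theorem 3 with $\mathbb F=\mathbb R$, $P=(f,0,\dots,0)$ and $r\ge\max_V|z|$. The image of $V$ is compact. It is also the set of all real potentials in the open ball $U$ with the data $(0,w^0)$. This proves the first part of (c), and the Nash–Tognoli theorem gives the second. $\square$

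We finish with consequences for uniqueness, stability and solvability.

**Corollary 2.** *(a) Let $a<2\pi/5$. For every continuous map $\Gamma:L_2(a,\pi)\to\mathbb R^m$, there are two different real potentials with the same two spectra and the same value of $\Gamma$.*

*(b) Let $a<\pi/3$ and $m\in\mathbb N$. There is a real potential $q_0$ that is an isolated point of $\mathcal I(q_0)$, and there are real potentials $q_t\to q_0$ as $t\to0$, all with $\omega=0$, such that $\|q_t-q_0\|\ge C|t|$ with $C>0$, while the corresponding functions $w$ differ by $O(|t|^m)$ in $L_2$.*

*(c) Let $a<\pi/3$, and let $A\subset\mathbb R^e$ be a compact semialgebraic set. There are a ball $U$ and an injective affine family of data, parametrized by $\mathbb R^e$, such that the inverse problem has a real solution in $U$ exactly when the parameter belongs to $A$.*

*Proof.* (a) Theorem 2, or Theorem 3 with $P=0$, embeds $\mathbb R^{m+1}$ into a real iso-bispectral set. There is no continuous injection of $\mathbb R^{m+1}$ into $\mathbb R^m$.

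(b) Apply Theorem 3 with $\mathbb F=\mathbb C$ and $P(z)=z^m$. Since the $R_i$ are real, the parameters in Lemma 4 can be taken real. Then $q_t$ is real for real $t$, and the assertions follow from (i)–(iii).

(c) By the finiteness theorem [16, Theorem 2.7.2], $A$ is a finite union of sets $\{f_1\ge0,\dots,f_k\ge0\}$ with polynomial $f_i$. Replace each inequality by an equation $f_i=\tau_i^2$. Then $A$ becomes the projection of a compact algebraic set $\{f=0\}\subset\mathbb R^d$, $d>e$. Apply Theorem 3 with $\mathbb F=\mathbb R$, $P=(z_1,\dots,z_e,f,0,\dots,0)$ and large $r$. The data $(0,w^{(c,0)})$, $c\in\mathbb R^e$, form the required family. $\square$

**Remark 1.** Theorem 3 says nothing about further solutions outside $U$, so the iso-bispectral sets in Theorem 4 may have other components as well. We also do not know whether every analytic germ, including those that are not algebraic, occurs up to biholomorphism rather than homeomorphism.
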